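\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cinfty}{C^\infty}
\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}
\newcommand{\Obs}{\mathscr{O}bs^q}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\Ltop}{\Lambda^{\mathrm{top}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title[Particles, Holes, and the Determinant Line]{Particles, Holes, and the
Batalin-Vilkovisky Resolution of the Determinant Line Bundle}
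\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rabinovich proved that the Batalin-Vilkovisky quantum observables of a smooth
family of massless free fermions resolve the determinant line bundle, and that
the observable $1$ represents the determinant section. We derive this theorem
from one anticommutator and one telescoping sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of a theorem of Rabinovich \cite{Rab}, which
compares two objects attached to a smooth family $D$ of Dirac operators with
base $B$.

The first is the determinant line bundle $\Det D$ of Quillen and Bismut--Freed
\cite{Quillen,BF}, whose fibers are
$\Ltop(\ker D_b^+)^\vee\otimes\Ltop\coker D_b^+$. It is glued from locally
defined lines $\Det K_\lambda$, where $K_\lambda$ is the span of the
eigensections of $D^2$ with eigenvalue below $\lambda$. It has a section
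$\det D^+$, which is nonzero exactly where $D^+$ is invertible.

The second is the complex of sheaves $\Obs$ of quantum observables which the
Batalin-Vilkovisky (BV) formalism \cite{CG} assigns to the corresponding free
fermions. It lives in degrees $\leq 0$. Its differential is the sum of the BV
Laplacian $\Delta$ and a classical part $Q$ built from $D$.

\begin{theorem}[Rabinovich]\label{thm:main}
The complex $\Obs$ contains $\cinfty_B$ as its constant observables, and it
admits a $\cinfty_B$-linear quasi-isomorphism of complexes of sheaves
\[
\Phi:\Obs\longrightarrow\Gamma(\cdot,\Det D)
\]
which sends $1$ to $\det D^+$.
\end{theorem}

Nothing is assumed about the index of $D^+$ or the dimension of its kernel.

Here is the idea. Call the modes in $K_\lambda$ low and the others high. The
line $\Det K_\lambda$ sits inside the observables as the product of all the
low modes of degree zero. We treat this product as a vacuum, and give each
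monomial the weight
\[
\#\{\text{factors of degree }-1\}+\#\{\text{low modes missing}\}
+\#\{\text{high modes present}\},
\]
where the last two terms refer to the factors of degree zero. The
weight-preserving part of the differential is $\Delta$ on the low modes plus
$Q$ on the high modes. This is a single Koszul differential, and its standard
homotopy shows that $\Det K_\lambda$ carries all the cohomology. A telescoping
sum then shows that each section of $\Det K_\lambda$ is cohomologous to its
image under the transition maps of $\Det D$, and that $1$ is cohomologous to
$\det D^+$. So the cohomology sheaf $\sH^0$ is $\Gamma(\cdot,\Det D)$, and
$\Phi$ is the quotient map onto it.

\subsection{Future Directions}
It is asked in \cite{Rab} whether the Quillen metric and its connection come
from structures on the observables. We leave this question open.

\subsection{Organization of the paper}
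Section \ref{sec:alg} proves the two algebraic identities on which everything
rests. Section \ref{sec:det} recalls the determinant bundle and supplies the
analysis. Section \ref{sec:fam} defines $\Obs$ and proves Theorem
\ref{thm:main}.

\subsection{Related Work}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{Rab}. It retracts the observables onto those of the low modes by the
homological perturbation lemma. It then multiplies by the exponential of the
action and applies a second retraction, adapted from \cite{RabAxial}. To glue
the resulting local projections, it uses a third retraction between two
cutoffs, a lemma on perturbing composite retractions, and three commutative
diagrams. We keep the spectral cutoffs and the Green's operator of \cite{Rab},
but need none of these steps, because we reach the line in one move and never
construct local projections. That the local \emph{inclusions} agree up to
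homotopy is asserted without proof in a remark in \cite[\S4.3]{Rab}.

Our ingredients have precedents. That linear BV quantization behaves like a
determinant is an observation of Costello, developed by Gwilliam \cite{Gw} and
Gwilliam--Haugseng \cite{GH}. Filtering a BV complex by polynomial degree is
standard \cite{Gw,JF}. The leading term for that filtration is $Q$, which
leaves the zero modes to be treated separately. Exchanging multiplication with
differentiation to turn $\Delta$ into a de Rham differential goes back to
Witten \cite{Witten}. Counting particles and holes is Dirac's idea, and the
link between fermionic Fock spaces and determinant lines is classical
\cite{PS,BBE}. Lemma \ref{lem:telescope} is a fermionic form of the recursion
by which Gwilliam and Johnson-Freyd \cite{GJF} derive Wick's formula. Our
contribution is to combine these ideas into a weight that treats low and high
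modes together, and to do the gluing in $\sH^0$.

Among later related results, Gui and Li \cite{GL} map the chiral chain complex
of the $bc$ system on an elliptic curve quasi-isomorphically to a determinant
line. Cattaneo and Mnev \cite{CM} use the perturbation lemma to show that BV
pushforward is a quasi-isomorphism.

\subsection{Conventions}
\begin{itemize}
\item Vector spaces are complex, Hermitian products are linear in the first
variable, and $\Ltop 0=\C$.
\item The symbols $\Sym$, $\Lambda$ and $\otimes$ have their ungraded
meanings, so all signs are displayed. Remark \ref{rem:signs} compares our
signs with those of \cite{Rab}.
\item Ranks of vector bundles are only required to be locally constant.
\end{itemize}

\section{Algebraic fermionic theories}\label{sec:alg}

In this section there is no topology, and tensor products are algebraic.

\subsection{The BV complex}
Let $X$ and $Y$ be vector spaces of any dimension, with a bilinear pairing
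$\langle\cdot,\cdot\rangle:Y\times X\to\C$. Let $A:Y\to X$ be a linear map
with $\langle y,Ay\rangle=0$ for all $y$. Write $\iota_y$ for the odd
derivation of $\Lambda X$ with $\iota_yx=\langle y,x\rangle$. Put
\[
\sO=\Sym Y\otimes\Lambda X,
\]
with $\Sym^pY\otimes\Lambda X$ in degree $-p$, and define
\begin{equation}\label{eq:d}
d(y_1\cdots y_p\otimes\omega)
=\sum_{k=1}^p y_1\cdots\widehat{y_k}\cdots y_p\otimes
\bigl(\iota_{y_k}\omega+Ay_k\wedge\omega\bigr).
\end{equation}
The contractions make up the \textbf{BV Laplacian} $\Delta$, and the other
terms make up the \textbf{classical differential} $Q$. Each operator
$\iota_y+Ay\wedge{}$ has square $\langle y,Ay\rangle=0$. These operators
therefore anticommute with one another, and $d^2=0$.

\begin{lemma}\label{lem:telescope}
Let $y_1,\dots,y_n\in Y$, $x_1,\dots,x_n\in X$ and $\omega\in\Lambda X$
satisfy $\langle y_j,x_k\rangle=\delta_{jk}$, $\langle y_j,Ay_k\rangle=0$ and
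$\iota_{y_j}\omega=0$ for all $j,k$. Set
\[
\omega_k=\omega\wedge(x_1\wedge Ay_1)\wedge\dots\wedge(x_k\wedge Ay_k),
\qquad \omega_0=\omega.
\]
Then $\omega-\omega_n=d\bigl(\sum_{k=1}^n y_k\otimes x_k\wedge\omega_{k-1}\bigr)$.
\end{lemma}

\begin{proof}
The hypotheses give $\iota_{y_k}\omega_{k-1}=0$. Hence
\[
d(y_k\otimes x_k\wedge\omega_{k-1})
=\omega_{k-1}+Ay_k\wedge x_k\wedge\omega_{k-1}=\omega_{k-1}-\omega_k.
\]
Sum over $k$.
\end{proof}

\subsection{Particles and holes}

\begin{definition}\label{def:cutoff}
A \textbf{cutoff} is a pair of decompositions $X=X_\lo\oplus X_\hi$ and
$Y=Y_\lo\oplus Y_\hi$ such that
\begin{enumerate}
\item $Y_\lo$ and $X_\lo$ have finite dimension $r$ and are perfectly paired;
\item $\langle Y_\lo,X_\hi\rangle=0$ and $\langle Y_\hi,X_\lo\rangle=0$;
\item $A$ maps $Y_\lo$ into $X_\lo$, and maps $Y_\hi$ bijectively onto $X_\hi$.
\end{enumerate}
The \textbf{weight} of the summand
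$\Sym^pY\otimes\Lambda^jX_\lo\otimes\Lambda^kX_\hi$ of $\sO$ is
\[
p+(r-j)+k,
\]
and $N$ denotes the operator of multiplication by the weight.
\end{definition}

Weights are nonnegative, and the part of weight zero is the line
$\Ltop X_\lo$, in degree $0$.

Let $G:X\to Y$ be zero on $X_\lo$ and the inverse of $A:Y_\hi\to X_\hi$ on
$X_\hi$. Choose dual bases $y_1,\dots,y_r$ of $Y_\lo$ and $x_1,\dots,x_r$ of
$X_\lo$; the tensor $\sum y_i\otimes x_i$ does not depend on the choice. For
$f\in\Sym Y$ and $\omega=z_1\wedge\dots\wedge z_s$ with $z_k\in X$, put
\begin{equation}\label{eq:h}
\begin{split}
h(f\otimes\omega)={}&\sum_{i=1}^r y_if\otimes x_i\wedge\omega\\
&+\sum_{k=1}^s(-1)^{k-1}(Gz_k)f\otimes
z_1\wedge\dots\wedge\widehat{z_k}\wedge\dots\wedge z_s.
\end{split}
\end{equation}
The operator $h$ has degree $-1$ and preserves the weight.

\begin{lemma}\label{lem:number}
We have $dh+hd=N+R$, where $R$ lowers the weight by $2$.
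\end{lemma}

\begin{proof}
Splitting $y_k$ in \eqref{eq:d} into its low and high parts gives
$d=\Delta_\lo+Q_\hi+\Delta_\hi+Q_\lo$. In the notation of Definition
\ref{def:cutoff}, all four operators lower $p$ by one. In addition,
$\Delta_\lo$ lowers $j$, $Q_\hi$ raises $k$, $\Delta_\hi$ lowers $k$, and
$Q_\lo$ raises $j$, each by one. So $d_0=\Delta_\lo+Q_\hi$ preserves the
weight and $d-d_0$ lowers it by $2$. It remains to show that $d_0h+hd_0=N$.

Any given element of $\sO$ lies in a subspace
$\C[y_1,\dots,y_m]\otimes\Lambda(x_1,\dots,x_m)$, where
$y_{r+1},\dots,y_m\in Y_\hi$ are linearly independent and $x_i=Ay_i$ for
$i>r$. Define operators on the exterior factor by
\[
(a_i,a_i^*)=
\begin{cases}
(\partial_{x_i},\ x_i\wedge{})& i\leq r,\\
(x_i\wedge{},\ \partial_{x_i})& i>r.
\end{cases}
\]
They satisfy $a_ia_j^*+a_j^*a_i=\delta_{ij}$. On this subspace
$d_0=\sum_i\partial_{y_i}\otimes a_i$ and $h=\sum_jy_j\otimes a_j^*$. Since
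$\partial_{y_i}y_j=y_j\partial_{y_i}+\delta_{ij}$, we get
\[
d_0h+hd_0=\sum_i y_i\partial_{y_i}\otimes1+\sum_i1\otimes a_ia_i^*.
\]
On a monomial, the first sum counts the factors from $Y$. The second counts
the absent $x_i$ with $i\leq r$ and the present $x_i$ with $i>r$. The total is
the weight.
\end{proof}

\section{The determinant line bundle}\label{sec:det}

\subsection{The family of Dirac operators}
Our setting is that of \cite{Rab}. Fix a smooth fiber bundle $M\to B$ with
closed fibers $M_b$, and a Hermitian vector bundle $V=V^+\oplus V^-$ on $M$
whose summands are orthogonal. Let $\sV=\sV^+\oplus\sV^-$ be the bundle on $B$
with fibers $\Gamma(M_b,V)$. Its smooth sections over $U\subset B$ are the
smooth sections of $V$ on $M|_U$. Let $D$ be a smooth family of Dirac
operators on the fibers, with components $D^\pm:\sV^\pm\to\sV^\mp$. The symbol
of $D_b^2$ gives $M_b$ a Riemannian metric, and hence gives $\sV_b$ an $L^2$
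product $(\cdot,\cdot)$. Each $D_b$ is assumed formally self-adjoint.

\subsection{Low and high modes}
For $\lambda\geq0$, let $U_\lambda$ be the set of $b$ for which $\lambda$ lies
outside the spectrum of $D_b^2$. Let $P_\lambda$ be the spectral projection of
$D^2$ for $[0,\lambda)$. Apart from basic elliptic theory, the only result we
quote is the following one, which is needed to define $\Det D$.

\begin{proposition}[{\cite[Proposition 9.10]{BGV}}]\label{prop:bgv}
The $U_\lambda$ form an open cover of $B$. Over $U_\lambda$, the family
$P_\lambda$ has a smooth integral kernel on $M\times_BM$, and its image
$K_\lambda=K_\lambda^+\oplus K_\lambda^-$ is a smooth vector bundle of finite
rank.
\end{proposition}

We also need the standard fact that the Green's operator on the high modes is
smooth in $b$. We include the argument.

\begin{lemma}\label{lem:green}
Over $U_\lambda$, the operator $D$ is bijective on $K_\lambda^\perp\subset\sV$.
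Let $T$ be its inverse there, extended by zero on $K_\lambda$. Then $T$ acts
continuously on smooth sections of $V$ over $M|_{U_\lambda}$, and also on such
sections depending smoothly on further parameters.
\end{lemma}

\begin{proof}
Locally on $B$, trivialize $M$ and $V$, so that the Sobolev spaces $H^t$ of
the fibers are independent of $b$. Then $L=D^2+P_\lambda$ is a smooth function
of $b$ with values in the bounded operators $H^{t+2}\to H^t$. By ellipticity
and self-adjointness, each $L_b$ is Fredholm of index zero, and its kernel
consists of smooth sections. The kernel is zero, because
$(Lv,v)=\|Dv\|^2+\|P_\lambda v\|^2$ and $\ker D\subset K_\lambda$. Inversion
of bounded operators is smooth, so $L^{-1}:H^t\to H^{t+2}$ is smooth in $b$
for every $t$. Take $T=DL^{-1}(1-P_\lambda)$. The last assertion follows from
Sobolev embedding, which identifies jointly smooth sections with functions of
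$b$ and the parameters that are smooth into every $H^t$.
\end{proof}

\subsection{The bundle and its section}
For $\lambda<\mu$ we have an orthogonal sum
$K_\mu=K_\lambda\oplus K_{(\lambda,\mu)}$ over $U_\lambda\cap U_\mu$. If $K$
is any of these three bundles, set
\[
\Det K=\Ltop(K^+)^\vee\otimes\Ltop K^-=\Ltop\bigl((K^+)^\vee\oplus K^-\bigr).
\]
Suppose that $K^+$ and $K^-$ have the same rank $n$. For a frame $u_k$ of
$K^+$ with dual frame $u^k$, the section
\begin{equation}\label{eq:sigma}
\sigma(K)=(u^1\wedge Du_1)\wedge\dots\wedge(u^n\wedge Du_n)
=(-1)^{n(n-1)/2}\det(D^+|_{K^+})
\end{equation}
of $\Det K$ is independent of the frame. Since $D$ is invertible on
$K_{(\lambda,\mu)}$, the section $\sigma(K_{(\lambda,\mu)})$ is always defined
and never vanishes. For $K_\lambda$, the difference
$\rk K_\lambda^+-\rk K_\lambda^-$ is the index of $D^+$.

\begin{definition}\label{def:det}
The \textbf{determinant line bundle} $\Det D$ is obtained by gluing the
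bundles $\Det K_\lambda\to U_\lambda$ along the isomorphisms
\[
\Det K_\lambda\to\Det K_\mu,\qquad
\omega\mapsto\omega\wedge\sigma(K_{(\lambda,\mu)}).
\]
The \textbf{determinant section} $\det D^+$ is given by $\sigma(K_\lambda)$ on
the components of $B$ where the index is zero. On the other components it is
zero.
\end{definition}

The required compatibilities hold because $\sigma$ turns direct sums into
wedge products. These are the definitions of \cite[\S3.3]{Rab}, signs
included, except that the section is defined there only in index zero.

\section{The observables of a family}\label{sec:fam}

\subsection{The sheaf of quantum observables}
Let $\sV^!$ be defined like $\sV$, using $V^\vee$ in place of $V$. It is
paired with $\sV$ by integration over the fibers. The metric gives an
antilinear isomorphism $\sV\to\sV^!$, $v\mapsto\bar v$, such that $\bar v$
pairs with $u$ to give $(u,v)$. By self-adjointness, the transpose of $D$ is
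$D^!\bar v=\overline{Dv}$. Put
\[
Y=\sV^+\oplus(\sV^-)^!,\qquad X=(\sV^+)^!\oplus\sV^-,\qquad A=D^+-(D^+)^!.
\]
Explicitly, for $u,u'\in\sV^+$ and $v,v'\in\sV^-$,
\[
A(u+\bar v)=-\overline{Dv}+Du,\qquad
\langle u+\bar v,\ \overline{u'}+v'\rangle=(u,u')+(v',v).
\]
Then $\langle y,Ay\rangle=0$, so Section \ref{sec:alg} gives a complex $\sO_b$
for each $b\in B$. The observables are the completions of these complexes.

\begin{definition}
Let $\sO^{p,s}$ be the sheaf on $B$ of smooth sections of
\[
\bigl(V^+\oplus(V^-)^\vee\bigr)^{\boxtimes p}\boxtimes
\bigl((V^+)^\vee\oplus V^-\bigr)^{\boxtimes s}
\]
on the $(p+s)$-fold fiber product $M\times_B\dots\times_BM$ which are
symmetric in the first $p$ variables and antisymmetric in the last $s$. The
sheaf of \textbf{quantum observables} is the direct sum of sheaves
\[
\Obs=\bigoplus_{p,s\geq0}\sO^{p,s},
\]
with $\sO^{p,s}$ in degree $-p$ and differential \eqref{eq:d}.
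\end{definition}

Here products are identified with their (anti)symmetrized tensors. This makes
$\Sym^pY_b\otimes\Lambda^sX_b$ a dense subspace of the fiber of $\sO^{p,s}$ at
$b$, in the $\cinfty$ topology. Formula \eqref{eq:d} extends continuously: $Q$
applies $A$ in one variable, and $\Delta$ pairs two variables along their
diagonal and integrates over $M_b$. The constant observables are
$\sO^{0,0}=\cinfty_B$.

\begin{remark}\label{rem:signs}
This is the complex of \cite[\S4.1]{Rab}, up to two sign conventions. First,
elements of $X$ and $Y$ anticommute there, which multiplies \eqref{eq:d} by
$(-1)^{p-1}$. Rescaling degree $-p$ by $(-1)^{p(p-1)/2}$ removes this factor.
Second, the classical differential appears there with both signs. Rescaling
$Y$ by $\sqrt{-1}$ and $X$ by $-\sqrt{-1}$ intertwines $\Delta+Q$ with
$\Delta-Q$. Both rescalings fix $\cinfty_B$, so Theorem \ref{thm:main} does
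not depend on these choices.
\end{remark}

\subsection{Proof of the main theorem}
Over $U_\lambda$, set
\[
Y_\lo=K_\lambda^+\oplus\overline{K_\lambda^-},\qquad
X_\lo=\overline{K_\lambda^+}\oplus K_\lambda^-,
\]
and define $Y_\hi$ and $X_\hi$ in the same way from $K_\lambda^\perp$. By
Lemma \ref{lem:green} this is a cutoff in every fiber, with
$G(\bar u+v)=Tv-\overline{Tu}$. The pairing identifies
$\overline{K_\lambda^+}$ with $(K_\lambda^+)^\vee$, and the dual of an
orthonormal frame $u_k$ is then $\bar u_k$. Thus $\Ltop X_\lo=\Det K_\lambda$,
and sections of $\Det K_\lambda$ are observables of degree $0$.

\begin{proposition}\label{prop:local}
The inclusion $\Gamma(\cdot,\Det K_\lambda)\hookrightarrow\Obs|_{U_\lambda}$
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We first check that Lemma \ref{lem:number} holds on $\Obs|_{U_\lambda}$. On
each $\sO^{p,s}$, the weight projections and the operator \eqref{eq:h} are
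finite linear combinations of composites of three operations:
\begin{itemize}
\item permuting the variables;
\item applying $P_\lambda$, $T$, or one of their conjugates in one variable;
\item tensoring with the smooth section $\sum y_i\otimes x_i$ of
$Y_\lo\otimes X_\lo$.
\end{itemize}
By Proposition \ref{prop:bgv} and Lemma \ref{lem:green}, these operations
preserve smooth sections and are continuous on each fiber. The same is true of
$d$. Identities among them can therefore be checked on the dense subspaces
$\sO_b$. So $\Obs|_{U_\lambda}$ is graded by weight, its part of weight zero
is $\Gamma(\cdot,\Det K_\lambda)$, and $dh+hd=N+R$ with $R$ lowering the
weight.

Both $d$ and $h$ preserve the part of weight zero, so they descend to the
quotient $\mathscr C$ by it. All weights in $\mathscr C$ are positive, and
each germ has only finitely many nonzero weight components. On each stalk of
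$\mathscr C$, therefore, $N+R$ is triangular with nonzero scalars on the
diagonal, and so is bijective. The cochain map $dh+hd$ thus induces both an
isomorphism and zero on the cohomology of $\mathscr C$. Hence $\mathscr C$ is
acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:local}, the only nonzero cohomology sheaf of $\Obs$
is $\sH^0$, and $\omega\mapsto[\omega]$ is a $\cinfty_B$-linear isomorphism
\[
J_\lambda:\Gamma(\cdot,\Det K_\lambda)\to\sH^0|_{U_\lambda}.
\]

Let $\lambda<\mu$. Near a point of $U_\lambda\cap U_\mu$, take a section
$\omega$ of $\Det K_\lambda$ and a smooth orthonormal frame $u_k$ of
$K^+_{(\lambda,\mu)}$. Lemma \ref{lem:telescope} applies with $y_k=u_k$ and
$x_k=\bar u_k$. Indeed, $\langle u_j,Au_k\rangle=0$ because $Au_k\in\sV^-$,
and $\iota_{u_k}\omega=0$ because $u_k\perp K_\lambda$. The primitive in that
lemma is a smooth section, so
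\[
[\omega]=[\omega\wedge\sigma(K_{(\lambda,\mu)})].
\]
By Definition \ref{def:det}, the $J_\lambda$ glue to an isomorphism
$J:\Gamma(\cdot,\Det D)\to\sH^0$. Since $\Obs$ vanishes in positive degrees,
there is a quotient map $\Obs\to\sH^0$, and it is a quasi-isomorphism. Let
$\Phi$ be this map followed by $J^{-1}$.

To find $\Phi(1)$, apply Lemma \ref{lem:telescope} in the same way to
$\omega=1$ and a local orthonormal frame $u_1,\dots,u_n$ of $K_\lambda^+$. It
gives
\[
[1]=[(\bar u_1\wedge Du_1)\wedge\dots\wedge(\bar u_n\wedge Du_n)].
\]
If the index is zero, the right side is $[\sigma(K_\lambda)]=J(\det D^+)$. If
the index is positive, the vectors $Du_k\in K_\lambda^-$ are linearly
dependent, so $[1]=0$. If it is negative, use instead $y_k=\bar v_k$ and
$x_k=v_k$ for an orthonormal frame $v_k$ of $K_\lambda^-$. The vectors
$Ay_k=-\overline{Dv_k}$ are then linearly dependent, and again $[1]=0$. In
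every case $\Phi(1)=\det D^+$.
\end{proof}

\begin{remark}
A cochain map from $\Obs$ to a sheaf in degree $0$ factors through $\sH^0$. So
$\Phi$ is the only cochain map which restricts to the identity on every
$\Det K_\lambda$. Its values, the unnormalized expectation values, obey the
rule $\Phi(Ay\wedge\omega)=-\Phi(\iota_y\omega)$. For instance, where $D$ is
invertible, taking $y=D^{-1}v$ and $\omega=\bar u$ with $u\in\sV^+$ and
$v\in\sV^-$ gives the two-point function
$\Phi(\bar u\wedge v)=(D^{-1}v,u)\det D^+$.
\end{remark}

\end{document}
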